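\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage[hmargin=1in, vmargin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mS}{\mathfrak{S}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\Gr}{\mathrm{Gr}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Stable derivatives and separable intervals]{Stable Derivatives and Proof of the Sperner Property for Separable Intervals in the Weak Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a commuting family of lowering operators on weak order intervals, the first of which is a stable limit of the derivative of Schubert polynomials. For the interval below a separable permutation, we identify these operators with the Chern classes of a vector bundle. We deduce that every such interval is strongly Sperner, and hence Peck. C.~Gaetz and K.~Tung (2020) had proved this for $132$-avoiding permutations. The separable permutations are the largest pattern class whose intervals are all Peck.
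\end{abstract}

\maketitle

\section{Introduction}

This note answers a question raised by a theorem of F.~Wei~\cite{Wei}. We write elements of the symmetric group $\cS_n$ as words $w(1) \cdots w(n)$, and we let $s_k$ be the transposition $(k \ \, k+1)$, $\ell$ the length function and $e$ the identity. In the (right) weak order, $v \leq w$ means that every pair of letters that is out of order in $v$ is also out of order in $w$. The cover relations are $v < vs_k$ with $v(k) < v(k+1)$. For $\sigma \in \cS_a$ and $\tau \in \cS_b$, the direct and skew sums are the words
\begin{align*}
\sigma \oplus \tau &= \sigma(1) \cdots \sigma(a)\, (\tau(1)+a) \cdots (\tau(b)+a), \\
\sigma \ominus \tau &= (\sigma(1)+b) \cdots (\sigma(a)+b)\, \tau(1) \cdots \tau(b).
\end{align*}
A permutation is \newword{separable} if it can be built from the element of $\cS_1$ by these two operations. Equivalently, it avoids the patterns $2413$ and $3142$ \cite{BBL}.

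Wei proved that, for separable $\pi$, the interval $[e,\pi]$ is rank-symmetric and rank-unimodal; see \cite{GG:separable, GG:bruhat} for later work on these intervals. The question is whether $[e,\pi]$ is also \newword{strongly Sperner}, meaning that no union of $r$ antichains is larger than the union of the $r$ largest ranks. A graded poset with all three properties is called \newword{Peck}.

Put $L = \ell(\pi)$ and let $P_j$ be the set of elements of length $j$ in $[e,\pi]$. For $1 \leq j \leq L$, let $D_j$ be the $P_{j-1} \times P_j$ matrix with entries
\[
D_j[v,w] = \begin{cases} 1, & \text{if $w$ covers $v$,} \\ 0, & \text{otherwise.} \end{cases}
\]
For $j \leq L-j$, the entries of the $P_j \times P_{L-j}$ matrix $\widetilde{D}^{(j)} = D_{j+1} D_{j+2} \cdots D_{L-j}$ count saturated chains. If all of the $\widetilde{D}^{(j)}$ are square and invertible, then $[e,\pi]$ is Peck \cite[Lemma~1.1]{Stanley:Weyl}. The same holds if the entries $1$ are replaced by arbitrary weights.

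R.~Stanley~\cite{Stanley:Weyl} used this criterion to treat the skew sum of two identity permutations. C.~Gaetz and Y.~Gao~\cite{GG:sperner} treated the longest element $w_0$, solving a problem of A.~Bj\"orner~\cite{Bjorner}; they used the weights proposed in \cite{Stanley:shen}, where the cover $v < vs_k$ has weight $k$. Gaetz and K.~Tung~\cite{GT} extended that argument to all $132$-avoiding $\pi$. As far as we know, the general separable case has remained open, although we have not seen it stated as a formal conjecture. For instance, $52143$ is not a direct sum, and it contains both $132$ and its mirror image $213$.

Our approach resembles that of Z.~Hamaker, O.~Pechenik, D.~Speyer and A.~Weigandt~\cite{HPSW}. They showed that $\nabla = \sum_i \partial/\partial x_i$ acts on Schubert polynomials (suitably indexed) by
\[ \nabla \mS_w = \sum_{ws_k < w} k\, \mS_{ws_k}, \]
and evaluated Stanley's determinant for $w_0$ in two steps. First, an identity is checked at the top of the poset and carried to the rest of it by a commutation relation. Second, a unitriangular change of basis replaces permutations by a product basis, in which the operator becomes a familiar Lefschetz operator. Our proof has two analogous steps.

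The obstacle to using $\nabla$ itself is that, on the second summand of $\sigma \oplus \tau$, its weights are shifted from $k$ to $k+a$. We remove the obstacle by making the shift infinite. Let $W_\pi$ be the complex vector space with basis $[e,\pi]$, and define operators $u_1, \ldots, u_{n-1}$ on it by
\[ u_k(w) = \begin{cases} ws_k, & \text{if $w(k) > w(k+1)$,} \\ 0, & \text{otherwise.} \end{cases} \]
After $t$ fixed points are prepended to every permutation, $\nabla$ acts as $\nabla_t = \sum_k (k+t) u_k$. The \newword{stable derivative} is $\lim_{t \to \infty} \nabla_t/t = \sum_k u_k$; it was studied on back stable Schubert polynomials by G.~Nenashev~\cite{Nenashev}. It is the coefficient $E_1$ in the product
\[ E(y) = (1+yu_{n-1}) \cdots (1+yu_2)(1+yu_1) = \sum_{i \geq 0} E_i\, y^i \]
of S.~Fomin and Stanley~\cite{FS}, and its matrices are the $D_j$.

The product basis will come from cohomology. Fix an expression for a separable $\pi \in \cS_n$ in terms of $\oplus$ and $\ominus$. We recursively define a complex variety $X_\pi$ with a rank $n$ subbundle $V_\pi$ of the trivial bundle $\CC^{2n}$, and we put $Q_\pi = \CC^{2n}/V_\pi$. Below, $\sigma \in \cS_a$, $\tau \in \cS_b$ and $\CC^{2n} = \CC^{2a} \oplus \CC^{2b}$.
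\begin{itemize}
\item If $n = 1$, then $X_\pi$ is a point and $V_\pi$ is a line in $\CC^2$.
\item If $\pi = \sigma \oplus \tau$, then $X_\pi = X_\sigma \times X_\tau$ and $V_\pi = V_\sigma \oplus V_\tau$.
\item If $\pi = \sigma \ominus \tau$, then $X_\pi$ consists of the triples $(x,z,V)$ with $x \in X_\sigma$, $z \in X_\tau$ and
\[ 0 \oplus V_\tau(z) \ \subset \ V \ \subset \ V_\sigma(x) \oplus \CC^{2b}, \qquad \dim V = n. \]
The fiber of $V_\pi$ at this triple is $V$.
\end{itemize}
In the last case, $X_\pi$ is the Grassmann bundle of $a$-planes in the rank $n$ bundle $V_\sigma \oplus Q_\tau$ over $X_\sigma \times X_\tau$. Hence $X_\pi$ is always smooth, irreducible and projective, of dimension $\ell(\pi)$, and it has no odd cohomology. These towers are modelled on A.~Zelevinsky's small resolutions of Grassmannian Schubert varieties~\cite{Zelevinsky}. All cohomology has complex coefficients, and we write $c_y(Q) = \sum_i c_i(Q) y^i$.

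\begin{proposition} \label{ChernIdentity}
For separable $\pi$, there is a linear isomorphism $\phi_\pi : H^*(X_\pi) \to W_\pi$ that takes $H^{2j}(X_\pi)$ onto the span of $P_{L-j}$ and satisfies
\[ E(y)\, \phi_\pi(\alpha) = \phi_\pi \big( c_y(Q_\pi)\, \alpha \big) \qquad \text{for all } \alpha \in H^*(X_\pi). \]
\end{proposition}

So the $D_j$ are the matrices of multiplication by $c_1(Q_\pi)$. As a first application, we express the number of reduced words of $\pi$ as a degree. The class $c_1(Q_\pi)$ is usually not ample, but we show that it nevertheless satisfies hard Lefschetz. This gives our main result.

\begin{theorem} \label{MainTheorem}
Let $\pi$ be separable. For every $j \leq L-j$, the matrix $\widetilde{D}^{(j)}$ is square and
\[ \det \widetilde{D}^{(j)} \neq 0. \]
In particular, $[e,\pi]$ is Peck.
\end{theorem}

\begin{cor} \label{Consequences} \leavevmode
\begin{enumerate}
\item Every weak order interval $[v,w]$ with $v^{-1}w$ separable is Peck. This includes $[\pi,w_0]$ for separable $\pi$.
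\item Let $\mathcal{C}$ be a set of permutations that is closed under taking patterns. Then $[e,\pi]$ is Peck for all $\pi \in \mathcal{C}$ if and only if all elements of $\mathcal{C}$ are separable.
\item Let $\pi$ be separable. For all but finitely many $t$, the operator $\nabla_t^{L-2j}$ maps the span of $P_{L-j}$ isomorphically onto the span of $P_j$ for every $j \leq L-j$.
\end{enumerate}
\end{cor}

Unlike \cite{HPSW}, we obtain no product formula for the determinants, and we do not decide whether one can always take $t=0$ in (3). We also do not address other Coxeter types (cf.~\cite[Conjecture~3.1]{GG:sperner}).

\section{Proof of Proposition~\ref{ChernIdentity} and a formula for reduced words}

The operators $u_k$ satisfy the nilCoxeter relations
\[ u_k^2 = 0, \qquad u_k u_{k+1} u_k = u_{k+1} u_k u_{k+1}, \qquad u_j u_k = u_k u_j \ \text{ for } |j-k| > 1. \]
In particular, $(1+yu_k)^{-1} = 1-yu_k$. The commutation relation that we need is due to Fomin and Stanley; we recall its proof.

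\begin{lemma}[\cite{FS}] \label{Commutation}
The operators $E_i$ commute with one another.
\end{lemma}

\begin{proof}
Put $A_k(y) = (1+yu_{n-1}) \cdots (1+yu_k)$, with $A_n(y) = 1$. We show by downward induction on $k$ that $A_k(y) A_k(y')$ is symmetric in $y$ and $y'$. This is clear for $k \geq n-1$. For smaller $k$, the operator $u_k$ commutes with $A_{k+2}(y') = A_{k+1}(y')(1-y'u_{k+1})$. Therefore
\begin{align*}
A_k(y) A_k(y') &= A_{k+1}(y) A_{k+1}(y')\, (1-y'u_{k+1})(1+yu_k)(1+y'u_{k+1})(1+y'u_k) \\
&= A_{k+1}(y) A_{k+1}(y')\, \big( 1 + (y+y')u_k + yy'(u_k u_{k+1} - u_{k+1} u_k) \big),
\end{align*}
which is symmetric. Since $E(y) = A_1(y)$, we are done.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ChernIdentity}]
We use induction on $n$. For $n=1$, set $\phi_\pi(1) = e$. Otherwise, $\pi$ is a direct or skew sum of $\sigma \in \cS_a$ and $\tau \in \cS_b$. Factor $E(y)$ as
\[ E(y) = E''(y)\, (1+yu_a)\, E'(y), \]
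where
\[ E'(y) = (1+yu_{a-1}) \cdots (1+yu_1) \quad \text{and} \quad E''(y) = (1+yu_{n-1}) \cdots (1+yu_{a+1}). \]
Let $H = H^*(X_\sigma \times X_\tau) = H^*(X_\sigma) \otimes H^*(X_\tau)$.

Suppose first that $\pi = \sigma \oplus \tau$. Then $[e,\pi] = \{ v \oplus v' : v \leq \sigma,\ v' \leq \tau \}$, so $W_\pi = W_\sigma \otimes W_\tau$. Here $u_a = 0$, while $E'(y)$ and $E''(y)$ act as the operators $E(y)$ of the two tensor factors. Since $Q_\pi = Q_\sigma \oplus Q_\tau$, we may take $\phi_\pi = \phi_\sigma \otimes \phi_\tau$.

Now suppose that $\pi = \sigma \ominus \tau$. Call the letters $1, \ldots, b$ \newword{small} and the other letters \newword{large}. Every large letter precedes every small letter in $\pi$. Hence $w \leq \pi$ if and only if the large letters of $w$, decreased by $b$, form a word $v \leq \sigma$ and the small letters form a word $v' \leq \tau$. Let $\lambda_i$ be the number of small letters to the left of the $i$-th large letter from the right. Then $\lambda$ is a partition with at most $a$ parts, each at most $b$, and we identify $w$ with the triple $(\lambda, v, v')$. All such triples occur, so
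\begin{equation} \label{eq:dim}
\dim W_\pi = \tbinom{n}{a} \dim H = \dim H^*(X_\pi).
\end{equation}

The top layer of $W_\pi$ is the span of the elements $(\varnothing, v, v') = v \ominus v'$. It is a copy of $W_\sigma \otimes W_\tau$ and is preserved by $u_k$ for $k \neq a$. By induction, $\psi = \phi_\sigma \otimes \phi_\tau$ is an isomorphism from $H$ onto the top layer, and
\[ E'(y)\, \psi(\alpha) = \psi\big( c_y(Q_\sigma) \alpha \big), \qquad E''(y)\, \psi(\alpha) = \psi\big( c_y(Q_\tau) \alpha \big). \]

Let $R = H[\epsilon_1, \epsilon_2, \ldots]$ be a polynomial ring, and put $\epsilon(y) = 1 + \sum_{i \geq 1} \epsilon_i y^i$. Define $p_i, q_i \in R$ by
\[ p(y) = \sum_i p_i y^i = \frac{c_y(Q_\tau)}{\epsilon(y)}, \qquad q(y) = \sum_i q_i y^i = \frac{\epsilon(y)}{c_y(Q_\sigma)}. \]
Then $p(y) q(y) = c_y(V_\sigma \oplus Q_\tau)$, and $q_1, q_2, \ldots$ also freely generate $R$ over $H$. Consider the $H$-algebra map $R \to H^*(X_\pi)$ given by $\epsilon_i \mapsto c_i(Q_\pi)$. It sends $p(y)$ and $q(y)$ to the Chern polynomials of the tautological bundles $V_\pi/V_\tau$ and $(V_\sigma \oplus \CC^{2b})/V_\pi$, which have ranks $a$ and $b$. The standard presentation of the cohomology of a Grassmann bundle (cf.~\cite[Example~14.6.6]{Fulton}) says that this map induces an isomorphism
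\[ R/J \cong H^*(X_\pi), \qquad \text{where } J = \langle\, p_i \text{ for } i > a, \ \ q_i \text{ for } i > b \,\rangle. \]

By Lemma~\ref{Commutation}, we may define a linear map $\Psi : R \to W_\pi$ by
\[ \Psi( \epsilon_{i_1} \cdots \epsilon_{i_m} \alpha ) = E_{i_1} \cdots E_{i_m} \psi(\alpha) \qquad (\alpha \in H), \]
and it satisfies
\begin{equation} \label{eq:linear}
\Psi(\epsilon_i f) = E_i \Psi(f) \qquad \text{for all } f \in R.
\end{equation}
We check the relations of $J$ on the top layer. For $\alpha \in H$,
\begin{align*}
\Psi\big( p(y) \alpha \big) &= E(y)^{-1} E''(y)\, \psi(\alpha) = (1-yu_1) \cdots (1-yu_a)\, \psi(\alpha), \\
\Psi\big( q(y) \alpha \big) &= E(y) E'(y)^{-1}\, \psi(\alpha) = (1+yu_{n-1}) \cdots (1+yu_a)\, \psi(\alpha).
\end{align*}
The right-hand sides have degrees at most $a$ and $b$ in $y$, respectively. So $\Psi$ kills $p_i \alpha$ for $i > a$ and $q_i \alpha$ for $i > b$. The products of these elements with monomials in the $\epsilon_i$ span $J$, so Equation~\eqref{eq:linear} gives $\Psi(J) = 0$. Thus $\Psi$ descends to a map $\phi_\pi : H^*(X_\pi) \to W_\pi$ that turns multiplication by $c_y(Q_\pi)$ into $E(y)$. Since $E_i$ lowers length by $i$, this map sends $H^{2j}(X_\pi)$ into the span of $P_{L-j}$.

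By Equation~\eqref{eq:dim}, it remains to show that $\Psi$ is surjective. Let $F_m \subset W_\pi$ be the span of the triples $(\lambda,v,v')$ with $|\lambda| \leq m$, and let $F_{-1} = 0$. If $u_k(w) \neq 0$, then $u_k$ either exchanges two letters of the same kind, which preserves $\lambda$, or moves a large letter to the right past a small one, which adds a box to $\lambda$ and preserves $v$ and $v'$. In particular, $E_i F_m \subset F_{m+i}$.

The operator $E_i$ is the sum of the products $u_{k_i} \cdots u_{k_1}$ with $k_1 < \cdots < k_i$. If every factor makes a move of the second kind, then each large letter moves right and stops short of the original position of the next large letter. Conversely, each such displacement by a total of $i$ steps comes from exactly one product. This is the Pieri rule:
\[ E_i (\lambda, v, v') \equiv \sum_\nu (\nu, v, v') \pmod{F_{|\lambda|+i-1}}, \]
where $\nu$ runs over the partitions in the $a \times b$ rectangle such that $\nu/\lambda$ is a horizontal strip of size $i$. Iterating, for each partition $\mu$ in the rectangle we obtain
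\begin{equation} \label{eq:Kostka}
E_{\mu_a} \cdots E_{\mu_1} (\varnothing, v, v') \equiv \sum_\nu K_{\nu\mu}\, (\nu, v, v') \pmod{F_{|\mu|-1}},
\end{equation}
where the $K_{\nu\mu}$ are Kostka numbers and $\nu$ runs over the partitions of $|\mu|$ in the rectangle. The left-hand side lies in the image of $\Psi$, and the matrix $(K_{\nu\mu})$ is unitriangular with respect to dominance order. By induction on $m$, the image of $\Psi$ contains every $F_m$.
\end{proof}

In \cite{HPSW}, the top power of $\nabla$ gives Macdonald's weighted count of reduced words. The top power of $E_1$ gives an unweighted count.

\begin{cor} \label{ReducedWords}
The number of reduced words of a separable permutation $\pi$ is $\int_{X_\pi} c_1(Q_\pi)^{L}$.
\end{cor}

\begin{proof}
By construction, $\phi_\pi(1) = \pi$, and $E_1^L(\pi)$ is $e$ times the number of reduced words. So it suffices to show that $\phi_\pi$ sends the class of a point to $e$. This follows by induction, the case of a direct sum being clear. For a skew sum, let $\omega \in H$ be the class of a point. The class of a point of $X_\pi$ is $q_b^a\, \omega = \epsilon_b^a\, \omega$. Its image $E_b^a(\varnothing,e,e)$ is a multiple of $e$ for reasons of length, and the multiple is $1$ by Equation~\eqref{eq:Kostka}.
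\end{proof}

For example, take $\pi = 321 = 1 \ominus 21$. Then $X_\pi$ is a $\PP^2$-bundle over $\PP^1$, and $c_1(Q_\pi)^3$ has degree $2$. The subspace $V_\pi$ is constant along a section of this bundle, so $c_1(Q_\pi)$ is not ample.

\section{A variety of pairs of subspaces} \label{sec:pairs}

Permutations play no further role, except as labels for the varieties $X_\pi$. To make up for the lack of ampleness, we must bound the set of pairs of points at which $V_\pi$ has the same fiber. For the induction to close, we also need to consider fibers that merely have a large intersection. For $0 \leq d \leq n$, define the locally closed set
\[ Z_d(\pi) = \big\{ (\xi, \xi') \in X_\pi \times X_\pi \ : \ \dim \big( V_\pi(\xi) \cap V_\pi(\xi') \big) = n-d \big\}. \]

\begin{lemma} \label{DimensionBound}
For separable $\pi \in \cS_n$, we have
\[ \dim Z_d(\pi) \ \leq \ \ell(\pi) + nd - \tfrac{1}{2} d^2. \]
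\end{lemma}

\begin{proof}
For $n=1$, the set $Z_0(\pi)$ is a point and $Z_1(\pi)$ is empty. Otherwise, let $\pi$ be a direct or skew sum of $\sigma \in \cS_a$ and $\tau \in \cS_b$. By induction, for $0 \leq r \leq a$ and $0 \leq s \leq b$,
\begin{equation} \label{eq:base}
\dim \big( Z_r(\sigma) \times Z_s(\tau) \big) \ \leq \ \ell(\sigma) + \ell(\tau) + ar + bs - \tfrac{1}{2} (r^2 + s^2).
\end{equation}

If $\pi = \sigma \oplus \tau$, then $Z_d(\pi)$ is the union of the sets $Z_r(\sigma) \times Z_s(\tau)$ with $r+s = d$. The claimed bound exceeds the right-hand side of \eqref{eq:base} by $(a-r)s + br \geq 0$.

Now let $\pi = \sigma \ominus \tau$. Fix $(x,x') \in Z_r(\sigma)$ and $(z,z') \in Z_s(\tau)$, and set
\[ B = 0 \oplus V_\tau(z), \quad B' = 0 \oplus V_\tau(z'), \quad C = V_\sigma(x) \oplus \CC^{2b}, \quad C' = V_\sigma(x') \oplus \CC^{2b}. \]
Both $B$ and $B'$ lie in $C \cap C'$, and
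\[ \dim B = b, \quad \dim (B \cap B') = b-s, \quad \dim C = n+b, \quad \dim (C \cap C') = n+b-r. \]
The points of $Z_d(\pi)$ over our fixed data are the pairs $(V,V')$ of $n$-dimensional spaces such that $B \subset V \subset C$ and $B' \subset V' \subset C'$, and such that $Y = V \cap V'$ has dimension $n-d$. Note that $B \cap B' \subset Y \subset C \cap C'$. We stratify these pairs by the integers $i$ and $i'$ defined by
\[ \dim(Y \cap B) = b-s+i, \qquad \dim(Y \cap B') = b-s+i'. \]
A point of a nonempty stratum is determined by five successive choices, each made in a Grassmannian.
\begin{itemize}
\item The spaces $Y \cap B$ and $Y \cap B'$ contain $B \cap B'$ and lie in $B$ and $B'$, respectively. They contribute at most $i(s-i)$ and $i'(s-i')$ to the dimension.
\item The space $Y$ lies between $(Y \cap B) + (Y \cap B')$, which has dimension $b-s+i+i'$, and $C \cap C'$. It contributes at most $(a+s-d-i-i')(b-r+d)$.
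\item The space $V$ lies between $Y+B$, which has dimension $n-d+s-i$, and $C$. It contributes at most $(d-s+i)\,b$. Likewise, $V'$ contributes at most $(d-s+i')\,b$.
\end{itemize}
Put $m = r+s-d$. The sum of the five contributions is
\[ i(m-i) + i'(m-i') + (a+s-d)(b-r+d) + 2b(d-s), \]
and the first two terms are each at most $m^2/4$. Adding the bound \eqref{eq:base} for the choice of $(x,x',z,z')$, we find that the part of $Z_d(\pi)$ with given $r,s,i,i'$ has dimension at most
\begin{align*}
& \ell(\sigma) + \ell(\tau) + ar + bs - \tfrac{1}{2}(r^2+s^2) + \tfrac{1}{2} m^2 + (a+s-d)(b-r+d) + 2b(d-s) \\
&\qquad = \ell(\sigma) + \ell(\tau) + ab + nd + (s-d)(d-r) + \tfrac{1}{2}(m^2 - r^2 - s^2) \\
&\qquad = \ell(\pi) + nd - \tfrac{1}{2} d^2.
\end{align*}
There are finitely many such parts, so the lemma follows.
\end{proof}

\section{Semismall maps and a proof of Theorem~\ref{MainTheorem}}

For $w_0$ and Stanley's weights, the Lefschetz property comes from a tensor product of $\sl_2$-representations \cite{HPSW}. Here it comes from a theorem of M.~de Cataldo and L.~Migliorini.

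Let $X$ be a smooth irreducible complex projective variety. A morphism $f : X \to \PP^N$ is \newword{semismall} (onto its image) if, for each $k$, the set of points whose fiber has dimension $k$ has dimension at most $\dim X - 2k$. This holds if and only if
\[ \dim \{ (\xi,\xi') \in X \times X : f(\xi) = f(\xi') \} \ \leq \ \dim X. \]

\begin{theorem}[{\cite[Theorem~2.3.1]{dCM}}] \label{Semismall}
Let $X$ be a smooth irreducible complex projective variety of dimension $L$. Let $f : X \to \PP^N$ be semismall, and let $h = c_1(f^* \mathcal{O}(1))$. Then multiplication by $h^r$ is an isomorphism $H^{L-r}(X) \to H^{L+r}(X)$ for every $r \geq 0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{MainTheorem}]
The subbundle $V_\pi$ defines a morphism from $X_\pi$ to the Grassmannian $\Gr(n,2n)$. Let $f$ be its composite with the Pl\"ucker embedding. Then $f^*\mathcal{O}(1) = \det Q_\pi$, so $h = c_1(Q_\pi)$. Two points of $X_\pi$ have the same image under $f$ exactly when they form a point of $Z_0(\pi)$. Lemma~\ref{DimensionBound} gives $\dim Z_0(\pi) \leq \ell(\pi) = \dim X_\pi$, so $f$ is semismall. By Theorem~\ref{Semismall}, the map
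\[ H^{2j}(X_\pi) \xrightarrow{\ c_1(Q_\pi)^{L-2j} \ } H^{2L-2j}(X_\pi) \]
is an isomorphism for $j \leq L-j$. Proposition~\ref{ChernIdentity} identifies it with the map $E_1^{L-2j}$ from the span of $P_{L-j}$ to the span of $P_j$, whose matrix is $\widetilde{D}^{(j)}$. Hence $\widetilde{D}^{(j)}$ is square and invertible, and $[e,\pi]$ is Peck by \cite[Lemma~1.1]{Stanley:Weyl}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Consequences}]
For (1), left multiplication by $v$ is a poset isomorphism from $[e,v^{-1}w]$ to $[v,w]$ \cite[Proposition~3.1.6]{BB}. Inversion and reversal both preserve the set $\{2413, 3142\}$, so $\pi^{-1} w_0$ is separable whenever $\pi$ is.

For (2), one direction is Theorem~\ref{MainTheorem}. If $\mathcal{C}$ contains a permutation that is not separable, then it contains $2413$ or $3142$. The intervals below these have rank sizes $1,2,1,1$ and $1,1,2,1$, so neither is Peck.

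For (3), we have $\nabla_t = tE_1 + \nabla_0$. The determinant of $\nabla_t^{L-2j}$ in the bases $P_{L-j}$ and $P_j$ is therefore a polynomial in $t$, and its coefficient of $t^{(L-2j)|P_j|}$ is $\det \widetilde{D}^{(j)} \neq 0$.
\end{proof}

\end{document}
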